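\documentclass[onecolumn,12pt,journal,draftclsnofoot]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\MT}{M_{\mathrm{T}}}
\newcommand{\MR}{M_{\mathrm{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GM}{\mathbb{G}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\Hh}{\widehat{\mathbf{H}}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\Tt}{\widetilde{\mathbf{\Theta}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of the Capacity Bounds for\\
Rank-1 MIMO Channels Sounded Under Phase Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Phase noise in a switched multiple-input multiple-output (MIMO) channel sounder
can make a rank-1 channel appear to have full rank. Baum and B\"olcskei
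quantified the resulting overestimation of capacity by a closed-form lower bound
that holds for all array sizes and at every signal-to-noise ratio. Their proof
requires the spectrum of the real part of a random complex projector and a
comparison inequality for weighted sums of chi-square variables. We obtain the
same bound without either ingredient. By the Cauchy--Binet formula, each
principal minor that enters the mutual information splits into
\emph{two Gram determinants of real Gaussian matrices}, and Jensen's inequality
then finishes the proof. The argument also yields the companion upper bound and
an extension to unequal antenna gains that had been stated without proof.
Finally, we give short derivations of the two determinant distributions found
by Baum and B\"olcskei.
\end{abstract}

\section{Introduction}

A switched multiple-input multiple-output (MIMO) channel sounder measures the
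entries of the channel matrix one after another. Each entry is therefore rotated
by its own sample of oscillator phase noise, and the measured matrix can have a
much higher rank than the physical one. Baum and B\"olcskei \cite{BB} studied
this effect analytically and experimentally. Their central analytic result,
\cite[Th.~7]{BB}, concerns a rank-1 physical channel under linearized, fully
uncorrelated phase noise.\footnote{All theorem numbers in \cite{BB}, and all
our comparisons with its proofs, refer to the arXiv version of 2007.} It is an
explicit lower bound on the ergodic capacity of the measured channel, and it
shows that this channel has full multiplexing gain.

The difficulty is that the matrix in question has a deterministic real part and
a random imaginary part, so that results on proper complex Gaussian matrices do
not apply. The proof in \cite{BB} orthogonalizes the rows over the complex
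numbers and finds the eigenvalues of the real parts of the resulting projectors
\cite[Lemmas~5 and~6]{BB}. This expresses the determinant through chi-square
variables with random weights \cite[Th.~5]{BB}. The weights are then removed by
a comparison inequality, which is proved by differentiating and symmetrizing a
double integral involving the inverse error function \cite[Th.~12]{BB}.

\subsubsection*{Contributions}

We replace all of these steps by one deterministic identity
(Lemma~\ref{lem:split}), whose proof is the Cauchy--Binet formula together with
$|x+jy|^2=x^2+y^2$. The identity writes each relevant minor as a sum of two
terms, each of them a multiple of a real Gaussian Gram determinant. The two
terms are dependent, but Jensen's inequality, applied \emph{after} the
splitting, needs only their marginal distributions. The outcome
(Theorem~\ref{th:main}) is exactly the lower bound of \cite[Th.~7]{BB}. The same
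lines prove the upper bound \cite[Th.~9]{BB} and the extension of the lower
bound to unequal gains, which is stated in \cite{BB} without proof. The
product-form bound \cite[Th.~8]{BB} follows by comparing coefficients.

Our proof makes no use of the determinant distributions
\cite[Ths.~5 and~6]{BB}. As they are of independent interest, we also derive
each of them in one paragraph.

\subsubsection*{Previous related work}

The model and the bounds are due to Baum and B\"olcskei \cite{BB04,BB}, and we
know of no proof of \cite[Th.~7]{BB} other than theirs. Subsequent work on
switched sounders addresses the role of the multiplexing scheme \cite{PTYF} and
capacity estimation under correlated phase noise \cite{PYF}.

We borrow several ideas. Bounding capacity through principal minors and Jensen's
inequality is the method of Zhang, Cui, and Li \cite{ZCL}, which \cite{BB} uses
as well; see \cite{CZF,MC} for related bounds on Ricean channels. The rotation
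that concentrates the all-ones matrix in a single entry comes from the proof of
\cite[Th.~5]{BB}. The closest precedent for Lemma~\ref{lem:split} is the proof
of \cite[Th.~6]{BB}, where the last Gram--Schmidt factor is separated into real
and imaginary contributions and a beta variable emerges. What we add is the
observation that the imaginary contribution to the whole determinant is again a
Gaussian Gram determinant, and that this suffices for the lower bound. The
factorization of such determinants into chi-square variables is classical and
is associated with Bartlett; see \cite[Ch.~7]{And}.

\subsubsection*{Organization of the paper}

Section~\ref{sec:model} recalls the model. The capacity bounds are proved in
Section~\ref{sec:cap}, and the determinant distributions in
Section~\ref{sec:dist}. Section~\ref{sec:conc} contains closing remarks. Two
standard lemmas are stated and proved in the Appendix.

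\subsubsection*{Notation}

We write $j=\sqrt{-1}$, $\mb{1}$ for an all-ones matrix, $\mb{e}_1$ for a first
standard basis vector, and $\eqd$ for equality in distribution. The logarithms
$\log$ and $\ln$ have bases $2$ and $e$, and $\Psi=\Gamma'/\Gamma$ is the
digamma function. The geometric mean of a positive random variable (RV) $X$ is
\[
  \GM\{X\}=\exp(\E\{\ln X\}).
\]
The phase noise variance $\sigma^2>0$ is fixed throughout. A vector or matrix is
called \emph{white} if its entries are independent real
$\mathcal{N}(0,\sigma^2)$ RVs. Whiteness is preserved under multiplication by
deterministic orthogonal matrices. By $\chi^2_k$ we mean the squared norm of a
white vector in $\mathbb{R}^k$, so that $\E\{\chi^2_k\}=k\sigma^2$ and
$\chi^2_0=0$. The beta RV $\beta(k/2,l/2)$ is distributed as $X/(X+Y)$ with
independent $X\eqd\chi^2_k$ and $Y\eqd\chi^2_l$. Empty products and
determinants equal $1$.

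For an $n\times N$ matrix $\mb{A}$ with $n\le N$, let
$D(\mb{A})=\det(\mb{A}\mb{A}^H)$ be its Gram determinant. We denote by
$\mb{A}_{\cR}$ the submatrix formed by the rows in $\cR$, and by
$\mb{A}^{\cJ}$ the one formed by the columns in $\cJ$. The Cauchy--Binet
formula and the expansion in principal minors \cite[Chs.~0 and~1]{HJ} read
\begin{equation}
  D(\mb{A})=\sum_{|\cJ|=n}|\det\mb{A}^{\cJ}|^2,
  \qquad
  \det(\mb{I}+a\mb{A}\mb{A}^H)
  =1+\sum_{\cR\ne\emptyset}a^{|\cR|}D(\mb{A}_{\cR}).
  \label{eq:minors}
\end{equation}
Gram--Schmidt orthogonalization of the rows, taken in any order, gives
\begin{equation}
  D(\mb{A})=d_1d_2\cdots d_n
  \label{eq:GS}
\end{equation}
where $d_i$ is the squared distance of the $i$th row from the span of its
predecessors.

\section{MIMO Signal Model}
\label{sec:model}

We adopt the setting of \cite[Sec.~VI]{BB}. The physical channel is the
$\MR\times\MT$ matrix $\mb{g}\mb{h}^T$. The sounder multiplies its $(m,n)$ entry
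by $e^{j\Delta\omega t_{m,n}}e^{j\varphi_{m,n}}$, where $\Delta\omega$ is the
frequency offset, $t_{m,n}$ is the measurement time, and $\varphi_{m,n}$ is the
phase noise sample. Three assumptions are made:
\begin{itemize}
\item The timing is separable, i.e., $t_{m,n}=t'_m+t''_n$.
\item The phase noise is fully uncorrelated, i.e.,
      $\mb{\Phi}=[\varphi_{m,n}]$ is white.
\item The small phase noise approximation is in force, i.e.,
      $e^{j\varphi_{m,n}}$ is replaced by $1+j\varphi_{m,n}$.
\end{itemize}
As in \cite{BB}, the linearization is part of the model. We make no further
approximation, and our statements about this model hold for every $\sigma^2>0$.

Separability allows the frequency offset to be absorbed into the phases of
$\mb{g}$ and $\mb{h}$. The effective channel and its ergodic capacity at
signal-to-noise ratio $\rho>0$ are thus
\[
  \Hh=\diag(\mb{g})\,\Tt\,\diag(\mb{h}),
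  \qquad
  \Ch=\E\big\{\log\det(\mb{I}+a\Hh\Hh^H)\big\}
\]
with $\Tt=\mb{1}+j\mb{\Phi}$ and $a=\rho/\MT$. The determinant does not depend
on the phases of $\mb{g}$ and $\mb{h}$, which may hence be random; the moduli
are taken to be deterministic.

Set $M=\min(\MT,\MR)$ and $N=\max(\MT,\MR)$. For fixed $a$, transposing $\Hh$
does not change $\Ch$. If $\MR>\MT$, we therefore transpose $\Hh$ and exchange
the names of $\mb{g}$ and $\mb{h}$, keeping $a=\rho/\MT$. From now on, $\Hh$ and
$\Tt$ are of size $M\times N$, and each statement covers both antenna
configurations.

\section{Capacity Bounds for the Rank-1 Physical Channel}
\label{sec:cap}

We begin with the identity on which the proof rests.

\begin{lemma}
\label{lem:split}
Let $\mb{F}$ be a real $n\times N$ matrix with $1\le n\le N$. Let $\mb{U}$ and
$\mb{V}$ be real orthogonal matrices of orders $n$ and $N$ whose first columns
are the normalized all-ones vectors. Set $\mb{G}=\mb{U}^T\mb{F}\mb{V}$, and let
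$\mb{W}$ be $\mb{G}$ with its first row and first column deleted. Then
\begin{equation}
  D(\mb{1}+j\mb{F})=D(\mb{G})+nN\,D(\mb{W}).
  \label{eq:split}
\end{equation}
\end{lemma}

\begin{IEEEproof}
We have $\mb{U}^T(\mb{1}+j\mb{F})\mb{V}=j\mb{S}$ with
\begin{equation}
  \mb{S}=\mb{G}-j\sqrt{nN}\,\mb{e}_1\mb{e}_1^T
  \label{eq:S}
\end{equation}
and hence $D(\mb{1}+j\mb{F})=D(\mb{S})$. Label the columns of $\mb{W}$ by
$2,\ldots,N$. For $|\cJ|=n$, linearity of the determinant in the first row gives
\[
  \det\mb{S}^{\cJ}=
  \begin{cases}
    \det\mb{G}^{\cJ}-j\sqrt{nN}\,\det\mb{W}^{\cJ\setminus\{1\}}, & 1\in\cJ\\
    \det\mb{G}^{\cJ}, & 1\notin\cJ.
  \end{cases}
\]
All determinants on the right are real. Taking squared moduli and summing over
$\cJ$ yields \eqref{eq:split} by the Cauchy--Binet formula.
\end{IEEEproof}

To state the main result, define
\[
  \ell_k=2\sigma^2e^{\Psi(k/2)},
  \qquad
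  K_n(\mb{g})=\sum_{\cR\subseteq\{1,\ldots,M\},\,|\cR|=n}\;
              \prod_{i\in\cR}|g_i|^2 .
\]

\begin{theorem}
\label{th:main}
In the model of Section~\ref{sec:model}, let the entries of $\mb{h}$ have unit
modulus and let $\mb{g}$ be arbitrary. Then
\begin{align}
  \Ch&\ge\log\left(1+\sum_{n=1}^{M}a^nK_n(\mb{g})\,
        (nN+\ell_N)\prod_{i=1}^{n-1}\ell_{N-i}\right)
  \label{eq:lower}\\
  \Ch&\le\log\left(1+\sum_{n=1}^{M}a^nK_n(\mb{g})\,
        \frac{N!\,\sigma^{2n}}{(N-n)!}\Big(1+\frac{n}{\sigma^2}\Big)\right).
  \label{eq:upper}
\end{align}
\end{theorem}

\begin{IEEEproof}
For a set $\cR$ of $n\ge1$ rows, put $w_{\cR}=a^n\prod_{i\in\cR}|g_i|^2$. Since
$\diag(\mb{h})$ is unitary,
$a^nD(\Hh_{\cR})=w_{\cR}D(\mb{1}+j\mb{\Phi}_{\cR})$. By \eqref{eq:minors} and
Lemma~\ref{lem:split} with $\mb{F}=\mb{\Phi}_{\cR}$, we get
\begin{equation}
  \det(\mb{I}+a\Hh\Hh^H)
  =1+\sum_{\cR\ne\emptyset}w_{\cR}X_{\cR}
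    +\sum_{\cR\ne\emptyset}w_{\cR}\,|\cR|N\,Y_{\cR}
  \label{eq:sum}
\end{equation}
where $X_{\cR}$ and $Y_{\cR}$ are Gram determinants of white matrices of sizes
$n\times N$ and $(n-1)\times(N-1)$. Such determinants are products of
independent chi-square RVs, and Lemma~\ref{lem:gram} in the Appendix gives
\begin{align*}
  \GM\{X_{\cR}\}+nN\,\GM\{Y_{\cR}\}
    &=(\ell_N+nN)\prod_{i=1}^{n-1}\ell_{N-i}\\
  \E\{X_{\cR}\}+nN\,\E\{Y_{\cR}\}
    &=(N\sigma^2+nN)\prod_{i=1}^{n-1}\big((N-i)\sigma^2\big)
     =\frac{N!\,\sigma^{2n}}{(N-n)!}\Big(1+\frac{n}{\sigma^2}\Big).
\end{align*}
Discard the terms in \eqref{eq:sum} with $w_{\cR}=0$. By Jensen's inequality
(Lemma~\ref{lem:jensen} in the Appendix), the expected logarithm of
\eqref{eq:sum} is bounded from below by replacing every term by its geometric
mean, and from above by replacing every term by its mean. As
$\sum_{|\cR|=n}w_{\cR}=a^nK_n(\mb{g})$, these bounds are \eqref{eq:lower} and
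\eqref{eq:upper}.
\end{IEEEproof}

If the entries of $\mb{g}$ also have unit modulus, then
$K_n(\mb{g})=\binom{M}{n}$, and \eqref{eq:lower} and \eqref{eq:upper} are
\cite[Th.~7]{BB} and \cite[Th.~9]{BB}, respectively. For general $\mb{g}$,
\eqref{eq:lower} comprises the two extensions stated after \cite[Th.~7]{BB}.
When no entry of $\mb{g}$ vanishes, both polynomials in $a$ have degree $M$, so
that $\Ch=M\log\rho+O(1)$ as $\rho\to\infty$. The physical channel, in contrast,
has multiplexing gain $1$.

The looser product-form bound \cite[Th.~8]{BB} is a consequence. The argument is
a condensed version of the term-by-term comparison in \cite{BB}.

\begin{theorem}
\label{th:product}
If the entries of $\mb{g}$ and $\mb{h}$ have unit modulus, then
\[
  \Ch\ge\log\left(\big(1+a(MN+\ell_N)\big)
        \prod_{i=1}^{M-1}(1+a\ell_{N-i})\right).
\]
\end{theorem}

\begin{IEEEproof}
Since $\Psi$ is increasing on $(0,\infty)$, we have
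$\ell_N\ge\ell_{N-1}\ge\cdots\ge\ell_1$. For $1\le n\le M$, the coefficient of
$a^n$ inside the logarithm is therefore at most
\[
  \left(\binom{M}{n}\ell_N+\binom{M-1}{n-1}MN\right)\prod_{i=1}^{n-1}\ell_{N-i}.
\]
Because $M\binom{M-1}{n-1}=n\binom{M}{n}$, this is the coefficient of $a^n$ in
\eqref{eq:lower}.
\end{IEEEproof}

\section{Distribution of the Determinant}
\label{sec:dist}

The proof of the capacity bounds is complete. We now turn to the distribution of
$D(\Tt)=\det(\Tt\Tt^H)$, which governs the mutual information for large $\rho$.
By \eqref{eq:S} with $n=M$, we have $D(\Tt)=D(\mb{S})$, where the rows of
$\mb{S}$, written as column vectors, are
\[
  \mb{s}=\mb{x}_1-j\sqrt{MN}\,\mb{e}_1,\quad
  \mb{x}_2,\quad\ldots,\quad\mb{x}_M
\]
and the $\mb{x}_i\in\mathbb{R}^N$ are independent and white. As in \cite{BB},
the two representations arise from \eqref{eq:GS} by placing the complex row
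first or last. The shortcut in the first case, \cite[Th.~5]{BB}, is to project
out the real predecessors of a row before the complex one.

\begin{theorem}
\label{th:first}
There are RVs $\eta_2,\ldots,\eta_M$ with values in $[0,1]$ such that
\[
  D(\Tt)\eqd(\chi^2_N+MN)\prod_{i=2}^{M}
  \big(\chi^2_{N-i}+\eta_iA_i+(1-\eta_i)B_i\big).
\]
Here $A_i\eqd B_i\eqd\chi^2_1$, all chi-square RVs (including the $A_i$ and
$B_i$) are mutually independent, and $\eta_i$ is independent of those in the
$i$th factor.
\end{theorem}

\begin{IEEEproof}
Use \eqref{eq:GS} with $\mb{s}$ first, so that $d_1=\|\mb{x}_1\|^2+MN$. For
$i\ge2$, let $\cL\subseteq\mathbb{R}^N$ be the orthogonal complement of
$\mb{x}_2,\ldots,\mb{x}_{i-1}$, and let $\mb{P}$ be the orthogonal projector
onto $\cL$. Almost surely, $\dim\cL=N-i+2$ and $\mb{P}\mb{s}\ne\mb{0}$. Write
$\mb{P}\mb{s}/\|\mb{P}\mb{s}\|=\mb{p}+j\mb{q}$ with $\mb{p},\mb{q}\in\cL$. Then
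\[
  d_i=\|\mb{P}\mb{x}_i\|^2-|(\mb{p}+j\mb{q})^H\mb{x}_i|^2
     =\mb{x}_i^T(\mb{P}-\mb{p}\mb{p}^T-\mb{q}\mb{q}^T)\,\mb{x}_i .
\]
The matrix $\mb{p}\mb{p}^T+\mb{q}\mb{q}^T$ is positive semidefinite, with rank
at most $2$, trace $1$, and range in $\cL$. The quadratic form above thus
vanishes on $\cL^\perp$, and its eigenvalues on $\cL$ are $1$ ($N-i$ times),
$\eta_i$, and $1-\eta_i$ for some $\eta_i\in[0,1]$. Choose $\eta_i$ and an
orthonormal eigenbasis as measurable functions of
$\mb{x}_1,\ldots,\mb{x}_{i-1}$. The coordinate vector of $\mb{x}_i$ in this
basis is white and independent of $\mb{x}_1,\ldots,\mb{x}_{i-1}$. This gives the
$i$th factor and, by induction on $i$, the asserted independence.
\end{IEEEproof}

In the second case, \cite[Th.~6]{BB}, randomizing the direction $\mb{e}_1$ makes
it unnecessary to consider random orthogonal matrices and Dirichlet
distributions.

\begin{theorem}
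\label{th:last}
With all RVs on the right independent,
\[
  D(\Tt)\eqd\left(\chi^2_{N-M+1}
     +MN\,\beta\Big(\frac{N-M+1}{2},\frac{M-1}{2}\Big)\right)
     \prod_{i=1}^{M-1}\chi^2_{N-i+1}.
\]
\end{theorem}

\begin{IEEEproof}
Multiplying $\mb{S}$ from the right by an orthogonal matrix shows that the
distribution of $D(\mb{S})$ is unchanged if $\mb{e}_1$ in $\mb{s}$ is replaced
by any real unit vector. We may hence replace it by $\mb{z}/\|\mb{z}\|$, where
$\mb{z}$ is white and independent of the $\mb{x}_i$. Let $\mb{B}$ have the rows
$\mb{x}_2^T,\ldots,\mb{x}_M^T$, and let $\mb{P}$ be the orthogonal projector
onto its kernel. This projector is real and almost surely has rank $N-M+1$.
Using \eqref{eq:GS} with $\mb{s}$ last, we find
\[
  D(\mb{S})=D(\mb{B})\,\|\mb{P}\mb{s}\|^2
  =D(\mb{B})\left(\|\mb{P}\mb{x}_1\|^2
     +MN\,\frac{\|\mb{P}\mb{z}\|^2}
               {\|\mb{P}\mb{z}\|^2+\|(\mb{I}-\mb{P})\mb{z}\|^2}\right).
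\]
Given $\mb{B}$, the RV $\|\mb{P}\mb{x}_1\|^2$ and the fraction are independent
and have the stated chi-square and beta distributions. Their joint distribution
does not depend on $\mb{B}$, so they are independent of $\mb{B}$.
Lemma~\ref{lem:gram}, applied to $\mb{B}$, supplies the remaining factors.
\end{IEEEproof}

\section{Conclusions}
\label{sec:conc}

The capacity bounds of Baum and B\"olcskei follow from the splitting
\eqref{eq:split}, the chi-square factorization of real Gaussian Gram
determinants, and Jensen's inequality. The lower and the upper bound turn out to
be the same expression, evaluated at the geometric means $\ell_k$ and at the
means $k\sigma^2$ of the RVs $\chi^2_k$. The splitting relies on the physical
channel having rank $1$ and on the linearized phase noise being in quadrature
with it. We make no claim about higher ranks or about the model without
linearization.

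\appendix

Both lemmas are standard (see \cite[Ch.~7]{And} and \cite{ZCL}, respectively).
Their proofs are included to keep the paper self-contained.

\begin{lemma}
\label{lem:gram}
For a white $r\times k$ matrix $\mb{A}$ with $0\le r\le k$, we have
$D(\mb{A})\eqd\prod_{i=0}^{r-1}\chi^2_{k-i}$ with independent factors. Moreover,
$\ln D(\mb{A})$ is integrable, and
\[
  \E\{D(\mb{A})\}=\prod_{i=0}^{r-1}\big((k-i)\sigma^2\big),
  \qquad
  \GM\{D(\mb{A})\}=\prod_{i=0}^{r-1}\ell_{k-i}.
\]
\end{lemma}

\begin{IEEEproof}
Given the first $i$ rows, the factor $d_{i+1}$ in \eqref{eq:GS} is the squared
norm of the projection of a white vector onto a subspace that almost surely has
dimension $k-i$. It is thus a $\chi^2_{k-i}$ RV independent of these rows. This
proves the factorization and the formula for the mean. For $m\ge1$ and $t>-m/2$,
the Gamma integral gives
$\E\{(\chi^2_m)^t\}=(2\sigma^2)^t\,\Gamma(m/2+t)/\Gamma(m/2)$. Hence
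$\ln\chi^2_m$ is integrable, and differentiation at $t=0$ yields
$\E\{\ln\chi^2_m\}=\ln\ell_m$.
\end{IEEEproof}

\begin{lemma}
\label{lem:jensen}
Let $Z_1,\ldots,Z_L$ be positive, possibly dependent, RVs such that all $Z_l$
and $\ln Z_l$ are integrable. Then
\[
  \log\sum_l\GM\{Z_l\}\le\E\Big\{\log\sum_lZ_l\Big\}\le\log\sum_l\E\{Z_l\}.
\]
\end{lemma}

\begin{IEEEproof}
The upper bound follows from the concavity of the logarithm. For the lower
bound, put $b_l=\GM\{Z_l\}$ and $b=\sum_lb_l$. Again by concavity,
\[
  \log\sum_lZ_l=\log b+\log\sum_l\frac{b_l}{b}\,\frac{Z_l}{b_l}
  \ge\log b+\sum_l\frac{b_l}{b}\log\frac{Z_l}{b_l}
\]
and every term of the last sum has mean zero.
\end{IEEEproof}

\end{document}
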